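\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}

\title{Primitive ideals and nilpotent elements of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, type-independent proof of the theorem of Arakawa, van Ekeren and Moreau which identifies the associated varieties of admissible affine vertex algebras with those of certain primitive ideals.
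\end{abstract}

\maketitle

\section{Introduction}

Closures of nilpotent orbits occur as associated varieties both of primitive ideals \cite{Jos85} and of admissible affine vertex algebras \cite{Ara15}. Arakawa, van Ekeren and Moreau \cite{AvEM} connected the two by finding, for each admissible level, an explicit primitive ideal with the same variety as the vertex algebra.

Let $\g$ be a complex simple Lie algebra with adjoint group $G$, nilpotent cone $\N$ and lacing number $\check r$. We identify $\g$ with $\g^*$ by the invariant form $(\;|\;)$ for which long roots have square length $2$. For a positive integer $q$ put
\[
\N_q=\{e\in\g\colon (\ad e)^{2q}=0\},\qquad
{}^L\N_q=\{e\in\g\colon \pi_{\theta_s}(e)^{2q}=0\},
\]
where $\pi_{\theta_s}$ is the irreducible representation whose highest weight is the highest short root $\theta_s$. Arakawa \cite{Ara15} showed that at an admissible level with denominator $q$ the simple affine vertex algebra has associated variety $\N_q$ if $(q,\check r)=1$, and ${}^L\N_{q/\check r}$ otherwise. He also checked that this variety is the closure of a single orbit $\OO_q$; most cases of the irreducibility go back to \cite{Geo04}.

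Write $\rho$ and $\check\rho$ for the half sums of the positive roots and coroots, $L(\lambda)$ for the simple $\g$-module of highest weight $\lambda$, and $\Var(J_\lambda)$ for the associated variety of its annihilator $J_\lambda\subset U(\g)$. In this note we prove the following.

\begin{Th}\label{MainThm}
Let $q$ be a positive integer.
\begin{enumerate}
\item[(A)] We have $\Var(J_{\rho/q-\rho})=\N_q$.
\item[(B)] If $\check r$ divides $q$, then $\Var(J_{\check\rho/q-\rho})={}^L\N_{q/\check r}$.
\end{enumerate}
In particular $\Var(J_{\lambda_q})=\overline{\OO}_q$, where $\lambda_q=\rho/q-\rho$ if $(q,\check r)=1$ and $\lambda_q=\check\rho/q-\rho$ otherwise.
\end{Th}

The last assertion is \cite[Theorem 1.1]{AvEM}. There, one inclusion is deduced from the representation theory of admissible affine vertex algebras. Dimensions are then compared case by case, with partitions in the classical types and tables in the exceptional ones. For simply laced $\g$, Shan, Yan and Zhao \cite[\S3.2]{SYZ26} have given a second proof. It combines Joseph's description of $\Var(J_\lambda)$ by the Springer correspondence with the determination of the Springer representation of $\OO_q$, which it takes from \cite[Lemma 4.2.3]{SYZ25} or \cite[Proposition 4.8]{Yun16}.

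Our proof treats all types and both parts at once. It uses no vertex algebras, no classification of nilpotent orbits and no Springer correspondence. The classical facts about highest weight modules that it needs are listed in Theorem~\ref{Th:classical}. They allow us to test whether a nilpotent element $e$ lies in $\Var(J_\lambda)$ by restricting certain polynomials to the cohomology of the Springer fibre of $e$. For the weights in Theorem~\ref{MainThm}, the Weyl denominator identity trades these polynomials for products of roots $p_x$ indexed by the coweights $x$. Each inclusion then comes from one choice of $x$. In case (A), if $(\ad e)^{2q}\neq0$ and $x/q$ lies in the closed fundamental alcove, then $p_x$ is divisible by the Euler class of a bundle with a nowhere vanishing section. If $(\ad e)^{2q}=0$, an $\mf{sl}_2$-triple through $e$ provides an $x$ for which $p_x$ has nonzero equivariant restriction.

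Several ingredients have earlier sources. The polynomials of Section~\ref{sec:springer} are those of Joseph \cite{Jos84}, and the two propositions there belong to the theory developed in \cite{Jos84,Hot84,BBM89}; we include direct proofs. Lemma~\ref{Lem:denominator} refines Serre's theorem that the principal element of order $q$ has a centralizer of least dimension among the elements of order dividing $q$, see \cite[Theorem 1]{EKV09} and \cite[\S3]{NPP25}. The splitting of Weyl's alternating sum into cosets at a torsion element is used by Reeder \cite[\S2]{Ree19}. The idea of measuring the height of $e$ inside a minimal Levi subalgebra appears in \cite[\S2.1]{SYZ25}.

Finally, we never assume that $\N_q$ and ${}^L\N_q$ are irreducible, so this also receives a uniform proof. Nor does (A) require $(q,\check r)=1$, which confirms the expectation stated at the end of the introduction of \cite{AvEM}.

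\section{Highest weight modules and Springer fibres}\label{sec:springer}

This section sets up the test for membership in $\Var(J_\lambda)$. The integer $q$ plays no role in it.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Lie algebras $\h$ and $\mf b=\h\oplus\n$. Let $\Delta\supset\Delta_+$ be the roots of $\g$ and of $\n$, let $W$ be the Weyl group, and let $Q$ and $\check P$ be the root and coweight lattices. They are dual lattices in the real span $\h_\R$ of the roots. For a root $\alpha$ put $\alpha^\vee=2\alpha/(\alpha|\alpha)$. We regard weights as linear functions on $\h$. By a \emph{unit} we mean a formal power series on $\h$ with nonzero constant term.

For $\xi\in\h_\R$ let $\Delta^\xi=\{\alpha\in\Delta\colon(\xi|\alpha^\vee)\in\Z\}$, with Weyl group $W^\xi$ and positive roots $\Delta^\xi_+=\Delta^\xi\cap\Delta_+$, and put
\[
A_\xi=\sum_{u\in W^\xi}\sgn(u)\exp(u\xi).
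\]
We call $\xi$ \emph{regular dominant} if $(\xi|\alpha)>0$ for all $\alpha\in\Delta_+^\xi$.

\begin{Th}\label{Th:classical}
Let $\xi\in\h_\R$ be regular dominant.
\begin{enumerate}
\item[(a)] $W^\xi=\{w\in W\colon w\xi-\xi\in Q\}$ \textup{(\cite[Theorem 3.4]{Hum08})}.
\item[(b)] $\ch L(\xi-\rho)=\exp(-\rho)A_\xi\big/\prod_{\alpha\in\Delta_+}(1-\exp(-\alpha))$ \textup{(\cite[Kapitel 2]{Jan79}, see also \cite[Theorem 1]{KW88})}.
\item[(c)] $J_{\xi-\rho}$ is the unique maximal ideal of $U(\g)$ with its central character \textup{(\cite[Kapitel 5]{Jan83})}.
\item[(d)] $\Var(J_{\xi-\rho})$ is the closure of a nilpotent orbit \textup{(\cite{Jos85})}, and has dimension $\dim\N-|\Delta^\xi|$ \textup{(\cite[Corollary 3.5]{Jos78})}.
\end{enumerate}
\end{Th}

Fix a regular dominant $\nu\in\h_\R$. Let $\OO$ be the dense orbit in $\Var(J_{\nu-\rho})$, and set
\[
d=|\Delta_+^\nu|,\qquad p=\prod_{\alpha\in\Delta^\nu_+}\alpha,\qquad E=\sum_{w\in W}\C\,wp\subset\C[\h].
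\]
Thus $\dim\OO=\dim\N-2d$. The set $W'=\{w\in W\colon w\Delta^\nu_+\subset\Delta_+\}$ is a system of representatives for $W/W^\nu$. The polynomials $wp$ with $w\in W'$ span $E$, and the weights $w\nu$ with $w\in W'$ are regular dominant.

The series $A_\nu$ is skew under $W^\nu$, hence divisible by $p$. As in the proof of Weyl's dimension formula, the quotient has constant term $\prod_{\alpha\in\Delta_+^\nu}(\nu|\alpha)/(\rho^\nu|\alpha)\ne0$, where $\rho^\nu$ is the half sum of $\Delta_+^\nu$. Therefore
\begin{equation}\label{eq:numerator}
A_{w\nu}=wA_\nu=wp\cdot(\text{a unit})\qquad(w\in W).
\end{equation}

Cohomology has complex coefficients; see \cite{AF23} for the equivariant theory. An irreducible closed $T$-stable subvariety $Y\subset\n$ has a class $[Y]\in H_T^*(\n)=\C[\h]$, its \emph{multidegree}. We use the standard way of reading multidegrees from characters (\cite[\S6.6]{CG97}, \cite[\S8.5]{MS05}). If $M\neq0$ is a finitely generated $T$-equivariant $\C[\n]$-module, then the lowest nonzero homogeneous term in the Taylor series of
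\begin{equation}\label{eq:Kpoly}
\ch M\cdot\prod_{\alpha\in\Delta_+}(1-\exp(-\alpha))
\end{equation}
has degree equal to the codimension of the support of $M$. This term is the sum, with multiplicities, of the classes $[Y]$ of the components of largest dimension of the support.

\begin{Pro}\label{Pro:cycle}
Every element of $E$ is a linear combination of classes $[Y]$, where $Y\subset\overline\OO\cap\n$ is an irreducible closed $B$-stable cone of codimension $d$ in $\n$.
\end{Pro}

\begin{proof}
Let $w\in W'$. Filter $L(w\nu-\rho)$ by applying the standard filtration of $U(\g)$ to a highest weight vector. This filtration is $\mf b$-stable, so the associated graded module $M$ is the quotient of $S(\g/\mf b)=\C[\n]$ by a homogeneous $B$-stable ideal. Theorem~\ref{Th:classical}(c) gives $J_{w\nu-\rho}=J_{\nu-\rho}$. Hence $\gr J_{\nu-\rho}$ kills $M$, and the support of $M$ lies in $\overline\OO\cap\n$. By Theorem~\ref{Th:classical}(b), the function \eqref{eq:Kpoly} equals $\exp(-w\nu)A_{w\nu}$. By \eqref{eq:numerator}, its lowest term is a nonzero multiple of $wp$, which has degree $d$.
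\end{proof}

Let $\B=G/B$, and for $e\in\N$ let $\B_e=\{gB\colon e\in g\n\}$ be the Springer fibre. For a closed subgroup $S\subset G$ let $c_S\colon\C[\h]\to H_S^*(\B)$ be the algebra homomorphism that sends $\lambda\in Q$ to the equivariant first Chern class of $G\times_B\C_\lambda$. We write $c$ when $S$ is trivial.

\begin{Pro}\label{Pro:test}
Let $\varphi\in E$ and $e\in\N$.
\begin{enumerate}
\item If $e\notin\overline\OO$, then $c_S(\varphi)|_{\B_e}=0$ for every torus $S\subset G$ fixing $e$.
\item If $e\in\OO$, and $\varphi$ is nonzero and real on $\h_\R$, then $c(\varphi)|_{\B_e}\ne0$.
\end{enumerate}
\end{Pro}

\begin{proof}
Write $\varphi=\sum_i a_i[Y_i]$ as in Proposition~\ref{Pro:cycle}, and put
\[
\widetilde Y_i=G\times_BY_i\ \subset\ G\times_B\n\ \subset\ \B\times\g .
\]
Then $\dim\widetilde Y_i=\dim\N-d=\dim\OO+d$, and the projection $\mu\colon\B\times\g\to\g$ maps $\widetilde Y_i$ into $\overline\OO$.

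(1) Under $H_G^*(G\times_B\n)=H_T^*(\n)$, the class of $\widetilde Y_i$ corresponds to $[Y_i]$. So the pullback of $c_G(\varphi)$ to $G\times_B\n$ is $\sum_i a_i[\widetilde Y_i]$. It vanishes on the complement of $\bigcup_i\widetilde Y_i$, which contains the $S$-stable subset $\B_e\times\{e\}$.

(2) Let $\C^\times$ act on $\g$ by dilation, with weight $z$. Working equivariantly for $T\times\C^\times$, consider
\[
\zeta=\sum_i a_i\,\mu_*\bigl(c_T(\varphi)\cap[\widetilde Y_i]\bigr)\in H^*_{T\times\C^\times}(\g)=\C[\h][z].
\]
This class comes from the equivariant Borel--Moore homology of $\overline\OO$ in top degree, so $\zeta=k[\overline\OO]$ for a scalar $k$. Over $\OO$, the variety $\widetilde Y_i$ is a homogeneous bundle whose fibre $F_i\subset\B_e$ is empty or of pure dimension $d$, and $k=\sum_ia_i\int_{F_i}c(\varphi)$. It is therefore enough to show that $\zeta\neq0$.

Let $\varphi_z\in\C[\h][z]$ be the $T\times\C^\times$-equivariant class of $\sum_ia_iY_i$ in $\n$, so that $\varphi_0=\varphi$. The product of the weights of $\g/\n$ is $z^\ell\prod_{\alpha\in\Delta_+}(z-\alpha)$, where $\ell=\dim\h$. The tangent weights of $\B$ at the point $B$ are the negative roots. The localization formula for integration over $\B$ now gives
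\[
\zeta=z^\ell\sum_{w\in W}w\Bigl(\varphi\,\varphi_z\prod_{\alpha\in\Delta_+}\frac{z-\alpha}{-\alpha}\Bigr).
\]
The coefficient of $z^\ell$ is $\sum_{w\in W}(w\varphi)^2$, a sum of squares of nonzero real polynomials. Hence $\zeta\ne0$.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}

Let $\theta$ be the highest root. To handle the two parts together, define $\nu$, $m$, $\gamma$, and $\tilde\alpha$ for $\alpha\in\Delta$, as follows:
\[
\begin{array}{lllll}
\text{in case (A):}\quad&\nu=\rho/q,\quad& m=q,&\gamma=\theta,&\tilde\alpha=\alpha;\\[2pt]
\text{in case (B):}&\nu=\check\rho/q,& m=q/\check r,\quad&\gamma=\theta_s,\quad&\tilde\alpha=\alpha^\vee.
\end{array}
\]
Let $(\pi,V)$ be the irreducible representation of $G$ with highest weight $\gamma$. Its nonzero weights are all the roots in case (A), and the short roots in case (B). We use only the following properties, which hold in both cases.
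\begin{enumerate}
\item[(i)] The $\tilde\alpha$ form a root system with Weyl group $W$. The half sum of its positive roots is $q\nu$, and its highest root is $\tilde\gamma$.
\item[(ii)] Each nonzero weight $\alpha$ of $V$ is a root, has multiplicity one, and satisfies $\tilde\alpha=(q/m)\alpha$.
\end{enumerate}
The weight $\nu$ is regular dominant, and we keep the notation of Section~\ref{sec:springer}. We must show that $\overline\OO$ equals
\[
X=\{e\in\g\colon\pi(e)^{2m}=0\}.
\]
This set is closed and $G$-stable. It lies in $\N$ because $\pi$ is faithful.

For $x\in\check P$ put
\[
p_x=\prod_{\alpha\in\Delta_+,\ (\tilde\alpha|x)\in q\Z}\alpha .
\]

\begin{lemma}\label{Lem:denominator}
\begin{enumerate}
\item Every $p_x$ lies in the ideal of $\C[\h]$ generated by $E$.
\item There is a dominant $x\in\check P$ such that $(\gamma|x)\le m$ and $p_x\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
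By (i) and the Weyl denominator identity, for $t\in\h$ we have
\[
D_x(t):=\sum_{w\in W}\sgn(w)\exp(w\nu\,|\,t+2\pi ix)
=\prod_{\alpha\in\Delta_+}2\sinh\frac{(\tilde\alpha\,|\,t+2\pi ix)}{2q}.
\]
The product shows that $D_x$ is $p_x$ times a unit. By Theorem~\ref{Th:classical}(a), the character $\chi_w(x)=\exp(2\pi i(w\nu|x))$ of $\check P$ depends only on the coset $wW^\nu$, and different cosets give different characters. Splitting the sum into cosets, we get
\[
D_x=\sum_{w\in W'}\sgn(w)\chi_w(x)A_{w\nu}.
\]
By \eqref{eq:numerator}, every homogeneous term of $D_x$ lies in the ideal generated by $E$. Taking the lowest term proves (1).

Distinct characters are linearly independent, so $A_\nu$ is in turn a linear combination of the $D_x$. Hence some $D_x$ has a nonzero term of degree $d$. For this $x$ we have $\deg p_x\le d$, so $p_x\in E$ by (1).

Now choose $x\in\check P$ of minimal length with $p_x\in E$. Since $p_{wx}=\pm wp_x$, we may take $x$ dominant. By (ii), $(\tilde\alpha|m\gamma^\vee)=q(\tilde\alpha|\tilde\gamma^\vee)\in q\Z$ for every root $\alpha$, so $p_{x-m\gamma^\vee}=p_x$. Minimality gives $|x-m\gamma^\vee|\ge|x|$, which is the inequality $(\gamma|x)\le m$.
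\end{proof}

\subsection{Proof of the inclusion \texorpdfstring{$\overline\OO\subset X$}{of the orbit closure in X}}

Take $x$ as in Lemma~\ref{Lem:denominator}(2). Its eigenvalues on $V$ are integers between $-m$ and $m$. Let $V_m$ be the eigenspace for $m$, possibly zero, and let $\mf u\subset\n$ be the sum of the root spaces with $(\alpha|x)>0$. Both are $B$-stable. Elements of $\mf u$ raise the eigenvalues of $x$ by at least one, so
\begin{equation}\label{eq:top}
\pi(y)^{2m}V\subset V_m\qquad\text{for all }y\in\mf u .
\end{equation}

Let $\mathcal E$ be the homogeneous vector bundle on $\B$ whose fibre at $gB$ is
\[
(g\n/g\mf u)\oplus gV_m .
\]
By (ii), the weights of $(\n/\mf u)\oplus V_m$ are distinct positive roots $\alpha$ with $(\tilde\alpha|x)\in\{0,q\}$. Their product divides $p_x$, so $c(p_x)$ is a multiple of the top Chern class of $\mathcal E$.

Let $e\in\OO$, and suppose that $\pi(e)^{2m}V$ contains a vector $v\ne0$. Fix a Hermitian inner product on $V$, and define a continuous section of $\mathcal E$ over $\B_e$ by
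\[
gB\longmapsto\bigl(e\bmod g\mf u,\ \text{the orthogonal projection of $v$ onto $gV_m$}\bigr).
\]
If the first component vanishes at $gB$, then $v\in gV_m$ by \eqref{eq:top}, and the second component is $v$. So the section vanishes nowhere. It follows that the top Chern class of $\mathcal E|_{\B_e}$ is zero, and hence $c(p_x)|_{\B_e}=0$. As $p_x\in E$, this contradicts Proposition~\ref{Pro:test}(2). Thus $\pi(e)^{2m}=0$, and $\overline\OO\subset X$.

\subsection{Proof of the inclusion \texorpdfstring{$X\subset\overline\OO$}{of X in the orbit closure}}

Let $e\in X$ be nonzero. Choose a minimal Levi subalgebra $\mf l$ containing $e$, and an $\mf{sl}_2$-triple $(e,h,f)$ in $\mf l$. After conjugating, we may assume that the root system $\Delta_{\mf l}$ of $\mf l$ is generated by simple roots of $\g$, that $h\in\h_\R$, and that $(\alpha|h)\ge0$ for $\alpha\in\Delta_{\mf l}\cap\Delta_+$. The element $e$ is distinguished in $\mf l$, so $(\alpha|h)$ is even for all $\alpha\in\Delta_{\mf l}$ (\cite[Theorem 8.2.3]{CM93}). The values of a coweight on the simple roots are arbitrary integers, so there is an $x\in\check P$ with
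\[
(\alpha|x)=\tfrac12(\alpha|h)\qquad\text{for all }\alpha\in\Delta_{\mf l}.
\]

Since $\pi(e)^{2m}=0$, the eigenvalues of $h$ on $V$ are less than $2m$. Let $h_+$ be the dominant $W$-conjugate of $h$. By (i) and (ii),
\[
|(\tilde\alpha|h)|\le(\tilde\gamma|h_+)=\frac qm(\gamma|h_+)<2q\qquad\text{for all }\alpha\in\Delta .
\]
So a root $\alpha\in\Delta_{\mf l}$ satisfies $(\tilde\alpha|x)\in q\Z$ if and only if $(\alpha|h)=0$. Hence $p_x=p'p''$, where $p'$ is the product of the positive roots of the centralizer $\mf l^h$, and $p''$ is a product of roots outside $\Delta_{\mf l}$.

Let $G_0\subset G$ be the connected subgroup with Lie algebra $\mf l^h$, and let $F=G_0B/B$ be its flag variety. The $2$-eigenspace of $\ad h$ in $\mf l$ contains $e$, is $G_0$-stable, and lies in $\n$. Therefore $F\subset\B_e$. Let $S\subset T$ be the torus whose Lie algebra is the centre $\mf s$ of $\mf l$. It fixes $e$ and is central in $G_0$. So $H_S^*(F)=H^*(F)\otimes\C[\mf s]$, and for every root $\alpha$,
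\[
c_S(\alpha)|_F=c(\alpha)|_F\otimes1+1\otimes\alpha|_{\mf s}.
\]
Here $\alpha|_{\mf s}=0$ if and only if $\alpha\in\Delta_{\mf l}$. Up to sign, $c(p')|_F$ is the Euler class of the flag variety $F$, which is a nonzero class of top degree. Consequently
\[
c_S(p_x)|_F=c(p')|_F\otimes p''|_{\mf s}\neq0 .
\]
By Lemma~\ref{Lem:denominator}(1), some $\varphi\in E$ has $c_S(\varphi)|_{\B_e}\neq0$. Proposition~\ref{Pro:test}(1) then gives $e\in\overline\OO$. This completes the proof of Theorem~\ref{MainThm}.\qed

\end{document}
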